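\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Almost linear Bernstein inequalities on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function of degree at most $d$ on a Hamming cube of any
dimension. I show that
$\|\Delta f\|_{p}\leq4pd\,(3+\log pd)\,\|f\|_{p}$ for every even integer $p.$
Thus for these $p$ the optimal exponent of $d$ in the Bernstein--Markov
inequality is $1.$ The best exponent previously known is $4/3$ for $p=4$ and
tends to $2$ as $p$ grows. The proof rests on a bound of sharp order for the
Schr\"{o}dinger group $e^{i\theta\Delta},$ and it works on any product of
finite probability spaces. On the cube I also lower the known exponent for
every real $p>3,$ to a number not exceeding $1+1/p.$
\end{abstract}

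\maketitle

\section{Introduction}

Let $\Omega=\Omega_{1}\times\cdots\times\Omega_{n}$ be a product of finite
probability spaces. The example to keep in mind is the \textbf{Hamming cube}
$\{-1,1\}^{n}$ with the uniform measure. All functions on $\Omega$ are
complex-valued, and we write
\[
\|f\|_{p}=\left(\mathbb{E}|f|^{p}\right)^{1/p},\qquad
\langle f,g\rangle=\mathbb{E}\,f\bar{g}.
\]
Let $E_{j}$ be the operator that integrates out the $j$th coordinate, and
define the \textbf{Laplacian} by
\[
\Delta=\sum_{j=1}^{n}(I-E_{j}).
\]
The $E_{j}$ are commuting orthogonal projections, so $\Delta$ is self-adjoint
and its eigenvalues lie in $\{0,1,\ldots,n\}.$ On the cube, $\Delta$
multiplies the monomial $\prod_{j\in S}x_{j}$ by $|S|.$

For an integer $d\geq1,$ let $\mathcal{P}_{d}$ be the span of the functions
that depend on at most $d$ coordinates. Its elements are said to have
\textbf{degree} at most $d.$ Expanding $\prod_{j}(E_{j}+(I-E_{j}))$ shows that
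$\mathcal{P}_{d}$ is the sum of the eigenspaces of $\Delta$ with eigenvalues
at most $d.$ Hence $\mathcal{P}_{d}$ is invariant under $\Delta$ and
\begin{equation}
\|\Delta f\|_{2}\leq d\,\|f\|_{2},\quad f\in\mathcal{P}_{d}.\label{l2}
\end{equation}

The Bernstein--Markov problem asks what becomes of (\ref{l2}) in $L^{p},$ with
constants independent of $n.$ Let $\gamma_{p}$ be the infimum of the numbers
$\gamma$ for which there is a constant $C$ such that
\[
\|\Delta f\|_{p}\leq C\,d^{\gamma}\,\|f\|_{p}
\]
for all $n,$ all $d,$ and all $f$ of degree at most $d$ on $\{-1,1\}^{n}.$
Monomials show that $\gamma_{p}\geq1.$ The best upper bound I know of is due
to Eskenazis and Ivanisvili \cite[Thm. 14]{EI1}. (For $3/2<p<3$ it uses
\cite{IN}.)

\begin{theorem}
\label{ei.thm}Let $1<p<\infty$ and set
\[
a(p)=1+\frac{2}{\pi}\arcsin\frac{|p-2|}{p}.
\]
Then every real-valued $f$ of degree at most $d$ on $\{-1,1\}^{n}$ satisfies
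\[
\|\Delta f\|_{p}\leq10\,d^{a(p)}\,\|f\|_{p}.
\]
\end{theorem}

Note that $a(4)=4/3$ and that $a(p)$ tends to $2$ as $p$ tends to infinity.
Whether the growth in $d$ is really linear for $p>2$ has remained open; see
\cite{EI1,DDF}. I will show that
\begin{equation}
\gamma_{p}=1\quad\text{for every even integer }p.\label{first}
\end{equation}
More precisely, for these $p$ the inequality (\ref{l2}) holds in $L^{p},$ on
every $\Omega,$ with $d$ replaced by $4pd\,(3+\log pd).$ This is stated in
Section 2.2, together with consequences for the gradient and the heat
semigroup. Section 2.3 treats real $p\geq2,$ for which we will obtain
\begin{equation}
\gamma_{p}\leq1+\frac{2}{\pi}\arcsin
\frac{\operatorname{dist}(p,2\mathbb{Z})}{p}\leq1+\frac{1}{p}.\label{second}
\end{equation}
So the distance from $p$ to $2$ in Theorem \ref{ei.thm} may be replaced by the
distance from $p$ to the nearest even integer, and $\gamma_{p}$ tends to $1$
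as $p$ tends to infinity.

These results fall short of a linear bound for all $p>2.$ I do not remove the
logarithm, I do not determine $\gamma_{p}$ between the even integers, and for
$2<p\leq3$ the bound (\ref{second}) is no better than Theorem \ref{ei.thm}.

The method is as follows. If $p=2k,$ then $\|f\|_{p}^{p}$ is the square of the
$L^{2}$ norm of $f^{k},$ a function of degree at most $kd$ to which (\ref{l2})
applies. On the cube this loses information: when $k$ is even, $f^{k}$ does
not detect an edge along which $f$ merely changes sign. Such an edge, however,
contributes nothing to the derivative in $\theta$ of
$\|e^{i\theta\Delta}f\|_{p}.$ It turns out that everything which does
contribute is detected by one of the two functions $f^{k}$ and
$f^{k-1}\bar{f}.$ This gives the bound on $e^{i\theta\Delta}$ in Section 2.1.
Since $e^{z\Delta}f$ is a polynomial in $e^{z},$ a Poisson integral carries
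the bound from imaginary $z$ to all small complex $z,$ and Cauchy's formula
then recovers $\Delta f.$

The idea of applying the $L^{2}$ inequality to integer powers was used by
Kosov \cite{K}, who solved the Gaussian version of the problem, posed in
\cite{EI2}, for even $p,$ and improved the exponent for real $p\geq4.$ Chen,
Chewi, Lu, and Zhang \cite{CCLZ} then proved the Gaussian gradient inequality
for all $p\geq2.$ These arguments use the chain rule or Gaussian rotations,
neither of which is available on the cube. On the cube itself, Domelevo et al.
\cite{DDF} obtained a linear bound with $\|f\|_{p}$ replaced by a geometric
mean of $\|f\|_{2}$ and $\|f\|_{p+\varepsilon},$ which settles the case of
functions with values in $\{-1,0,1\}.$ For $1<p<2$ the linear bound fails; see
the introduction of \cite{HI} and the note cited there. Finally, Mendel and
Naor \cite{MN} asked for a reverse inequality for functions having no low
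frequencies, and for $p>2$ Cortooms \cite{C} has proved it up to a squared
logarithm. That result is not used here.

\section{Statement of results}

\subsection{Bounds on the Schr\"{o}dinger group}

Unless the cube is specified, $\Omega$ is an arbitrary product of finite
probability spaces. No constant depends on $n$ or on the factors
$\Omega_{j}.$

\begin{theorem}
\label{group.thm}Let $p\geq2$ be an even integer. Then for all
$f\in\mathcal{P}_{d}$ and all real $\theta,$
\[
\|e^{i\theta\Delta}f\|_{p}\leq e^{pd|\theta|}\,\|f\|_{p}.
\]
\end{theorem}

For $p=2$ the operator $e^{i\theta\Delta}$ is of course unitary. For larger
$p$ the order $d|\theta|$ in the exponent cannot be improved.

\begin{theorem}
\label{sharp.thm}For each $p$ with $2<p<\infty$ there is a constant $c_{p}>0$
with the following property. For every $d$ and every $\theta$ with
$|\theta|\leq c_{p},$ some nonzero $f\in\mathcal{P}_{d}$ on $\{-1,1\}^{d}$
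satisfies
\[
\|e^{i\theta\Delta}f\|_{p}\geq e^{c_{p}d|\theta|}\,\|f\|_{p}.
\]
\end{theorem}

\subsection{Bounds on the Laplacian for even $p$}

The following is the main result of the paper. It implies (\ref{first}).

\begin{theorem}
\label{main.thm}Let $p\geq2$ be an even integer. Then for all
$f\in\mathcal{P}_{d},$
\begin{equation}
\|\Delta f\|_{p}\leq4pd\,(3+\log pd)\,\|f\|_{p}.\label{main}
\end{equation}
Furthermore, for $0<t\leq1,$
\begin{equation}
\|e^{-t\Delta}f\|_{p}\geq
\exp\left\{-pd\,t\left(2+\log\frac{1}{t}\right)\right\}\|f\|_{p}.\label{heat}
\end{equation}
\end{theorem}

An eigenfunction with eigenvalue $d$ shows that, for fixed $p,$ both
inequalities have the right order apart from the logarithms.

On the cube the length of the gradient is defined by
\[
|\nabla f|^{2}=\sum_{j=1}^{n}|(I-E_{j})f|^{2}.
\]

\begin{theorem}
\label{grad.thm}Let $p\geq2$ be an even integer. There is a constant $C_{p}$
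such that every $f$ of degree at most $d$ on $\{-1,1\}^{n}$ satisfies
\[
\|\,|\nabla f|\,\|_{p}\leq C_{p}\sqrt{d\log2d}\;\|f\|_{p}.
\]
\end{theorem}

A monomial of degree $d$ has $|\nabla f|=\sqrt{d}\,|f|,$ so the exponent $1/2$
is optimal.

\subsection{Bounds for other values of $p$}

\begin{theorem}
\label{real.thm}Let $2\leq p<\infty$ and set
\[
b(p)=1+\frac{2}{\pi}\arcsin\frac{\operatorname{dist}(p,2\mathbb{Z})}{p}.
\]
Then every $f$ of degree at most $d$ on $\{-1,1\}^{n}$ satisfies
\[
\|\Delta f\|_{p}\leq C\,(pd)^{b(p)}\log(pd)\,\|f\|_{p},
\]
where $C$ is an absolute constant.
\end{theorem}

Since $\arcsin u\leq\pi u/2$ on $[0,1],$ this gives (\ref{second}). We have
$b(p)<a(p)$ for every $p>3.$ For example, $a(5)$ is about $1.41$ and $b(5)$ is
about $1.13.$

\section{Proofs}

\subsection{Bounds on the Schr\"{o}dinger group}

For $r>1$ and $z\in\mathbb{C},$ write $z^{[r]}=|z|^{r-2}z,$ with $0^{[r]}=0,$
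and put
\[
D_{r}(z,w)=(z-w)\,\overline{(z^{[r]}-w^{[r]})}.
\]
Let $x$ be a random point of $\Omega,$ and let $x^{(j)}$ be obtained from $x$
by replacing $x_{j}$ with an independent copy. For any functions $g$ and $h,$
expanding the product gives
\[
\langle(I-E_{j})g,h\rangle=\frac{1}{2}\,\mathbb{E}\left[
\bigl(g(x)-g(x^{(j)})\bigr)\overline{\bigl(h(x)-h(x^{(j)})\bigr)}\right].
\]
Taking $h=g^{[r]}$ and summing on $j$ we obtain
\begin{equation}
\langle\Delta g,g^{[r]}\rangle=\frac{1}{2}\sum_{j=1}^{n}
\mathbb{E}\,D_{r}\bigl(g(x),g(x^{(j)})\bigr).\label{form}
\end{equation}

The next lemma takes the place of the chain rule. For even $p$ we will only
need the case $k=p/2,$ in which $r=2,$ $\kappa=1,$ and
$D_{r}(z,w)=|z-w|^{2}.$

\begin{lemma}
\label{two.lem}Let $p\geq2$ be real and let $k$ be an integer with
$1\leq k<p.$ Set
\begin{equation}
r=\frac{p}{k},\qquad\kappa=\frac{4k(p-k)}{p^{2}}
=1-\left(\frac{p-2k}{p}\right)^{2}.\label{kappa}
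\end{equation}
Then for all $z,w\in\mathbb{C},$
\begin{equation}
\kappa\,\bigl|\operatorname{Im}D_{p}(z,w)\bigr|\leq
\operatorname{Re}D_{r}(z^{k},w^{k})
+\operatorname{Re}D_{r}(z^{k-1}\bar{z},w^{k-1}\bar{w}).\label{two}
\end{equation}
\end{lemma}

\textit{Proof}. Both sides are continuous and symmetric in $z$ and $w.$ If $z$
and $w$ are multiplied by $\lambda\in\mathbb{C},$ both sides are multiplied by
$|\lambda|^{p}.$ So we may assume that $z=1$ and $w=se^{i\phi}$ with
$0<s\leq1.$ Put
\[
u=1-s^{p/2},\qquad\sigma=|\sin\phi|.
\]
Both numbers lie in $[0,1].$

We begin with the left side. Since
\begin{equation}
D_{p}(1,se^{i\phi})=1+s^{p}-se^{i\phi}-s^{p-1}e^{-i\phi},\label{polar}
\end{equation}
we have
\begin{equation}
\bigl|\operatorname{Im}D_{p}(1,se^{i\phi})\bigr|=s(1-s^{p-2})\,\sigma
\leq(1-s^{p})\,\sigma\leq2u\sigma.\label{left}
\end{equation}

The two terms on the right side of (\ref{two}) are the values at $\psi=k\phi$
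and at $\psi=(k-2)\phi$ of
\begin{align*}
\operatorname{Re}D_{r}(1,s^{k}e^{i\psi})
&=1+s^{p}-(s^{k}+s^{p-k})\cos\psi\\
&=(1-s^{k})(1-s^{p-k})+2(s^{k}+s^{p-k})\sin^{2}\frac{\psi}{2}.
\end{align*}
The first summand is estimated as in the Stroock--Varopoulos inequality
\cite{V}. Namely, by the Cauchy--Schwarz inequality,
\[
u^{2}=\frac{p^{2}}{4}\left(\int_{s}^{1}t^{p/2-1}\,dt\right)^{2}
\leq\frac{p^{2}}{4}\int_{s}^{1}t^{k-1}\,dt\int_{s}^{1}t^{p-k-1}\,dt
=\frac{(1-s^{k})(1-s^{p-k})}{\kappa}.
\]
For the second summand we use $s^{k}+s^{p-k}\geq2s^{p/2}=2(1-u).$ Thus
\[
\operatorname{Re}D_{r}(1,s^{k}e^{i\psi})\geq
\kappa u^{2}+4(1-u)\sin^{2}\frac{\psi}{2}.
\]
The two values of $\psi/2$ differ by $\phi,$ so the addition formula for the
sine gives
\[
\sigma^{2}\leq\left(\left|\sin\frac{k\phi}{2}\right|
+\left|\sin\frac{(k-2)\phi}{2}\right|\right)^{2}
\leq2\sin^{2}\frac{k\phi}{2}+2\sin^{2}\frac{(k-2)\phi}{2}.
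\]
Since $\kappa\leq1,$ it follows that the right side of (\ref{two}) is at least
\[
2\kappa\left[u^{2}+(1-u)\sigma^{2}\right]
=2\kappa\left[u\sigma+(u-\sigma)^{2}+u\sigma(1-\sigma)\right]
\geq2\kappa u\sigma.
\]
Comparison with (\ref{left}) proves the lemma. $\square$

\begin{lemma}
\label{growth.lem}Let $p,$ $k,$ $r,$ and $\kappa$ be as in Lemma
\ref{two.lem}. Suppose that $\|\Delta h\|_{r}\leq M\|h\|_{r}$ for all
$h\in\mathcal{P}_{kd}.$ Then for all $f\in\mathcal{P}_{d}$ and all real
$\theta,$
\[
\|e^{i\theta\Delta}f\|_{p}\leq e^{2M|\theta|/\kappa}\,\|f\|_{p}.
\]
\end{lemma}

\textit{Proof}. We may assume $f\neq0.$ Let $g=e^{i\theta\Delta}f$ and
$\Phi(\theta)=\|g\|_{p}^{p}.$ Then $\Phi$ is positive and continuously
differentiable, and
\begin{equation}
\Phi^{\prime}(\theta)=p\operatorname{Re}\langle i\Delta g,g^{[p]}\rangle
=-p\operatorname{Im}\langle\Delta g,g^{[p]}\rangle.\label{deriv}
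\end{equation}
Put $h_{1}=g^{k}$ and $h_{2}=g^{k-1}\bar{g}.$ We apply Lemma \ref{two.lem}
with $z=g(x)$ and $w=g(x^{(j)}),$ take expectations, and sum on $j.$ By
(\ref{form}) the result is
\begin{equation}
\kappa\,\bigl|\operatorname{Im}\langle\Delta g,g^{[p]}\rangle\bigr|\leq
\operatorname{Re}\langle\Delta h_{1},h_{1}^{[r]}\rangle
+\operatorname{Re}\langle\Delta h_{2},h_{2}^{[r]}\rangle.\label{imag}
\end{equation}

Now $g$ and $\bar{g}$ belong to $\mathcal{P}_{d},$ and a product of $k$
elements of $\mathcal{P}_{d}$ belongs to $\mathcal{P}_{kd}.$ So the hypothesis
applies to $h_{1}$ and $h_{2}.$ Since $|h_{l}|^{r}=|g|^{p},$ H\"{o}lder's
inequality gives
\[
\operatorname{Re}\langle\Delta h_{l},h_{l}^{[r]}\rangle
\leq\|\Delta h_{l}\|_{r}\,\|h_{l}\|_{r}^{r-1}
\leq M\|h_{l}\|_{r}^{r}=M\,\Phi(\theta),\quad l=1,2.
\]
From (\ref{deriv}) and (\ref{imag}) we get
$|\Phi^{\prime}|\leq(2pM/\kappa)\,\Phi.$ Integrating $\Phi^{\prime}/\Phi$ and
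taking $p$th roots finishes the proof. $\square$

\textit{Proof of Theorem \ref{group.thm}}. Take $k=p/2$ in Lemma
\ref{growth.lem}. Then $r=2$ and $\kappa=1,$ and by (\ref{l2}) the hypothesis
holds with $M=kd=pd/2.$ $\square$

\textit{Proof of Theorem \ref{sharp.thm}}. On $\{-1,1\}$ define $h(1)=1$ and
$h(-1)=i/2.$ By (\ref{form}) and (\ref{polar}),
\[
\operatorname{Im}\langle\Delta h,h^{[p]}\rangle
=\frac{1}{4}\operatorname{Im}D_{p}(1,i/2)
=-\frac{1}{4}\left(2^{-1}-2^{1-p}\right)<0.
\]
So by (\ref{deriv}), $\|e^{i\theta\Delta}h\|_{p}$ has a positive derivative at
$\theta=0.$ Hence there is $c_{p}>0$ such that
$\|e^{i\theta\Delta}h\|_{p}\geq e^{c_{p}\theta}\|h\|_{p}$ for
$0\leq\theta\leq c_{p}.$ For these $\theta$ take
$f(x)=h(x_{1})\cdots h(x_{d}).$ The group acts on each factor separately and
the norm of the product is the product of the norms, which gives the claim.
For negative $\theta$ take $\bar{f}$ instead. $\square$

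\subsection{Bounds on the Laplacian for even $p$}

We need to pass from a bound on a group to a bound on its generator. The
following lemma is a perturbed form of a classical fact about hermitian
operators, recalled in Section 4.2.

\begin{lemma}
\label{op.lem}Let $T$ be a diagonalizable operator on a finite-dimensional
complex normed space, with eigenvalues in $\{0,1,\ldots,d\}.$ Suppose that
$A\geq2d$ and that $\|e^{i\theta T}\|\leq e^{A|\theta|}$ for all real
$\theta.$ Then
\begin{equation}
\|e^{\pm tT}\|\leq\exp\left\{At\left(2+\log\frac{1}{t}\right)\right\},
\quad0<t\leq1,\label{realtime}
\end{equation}
and
\begin{equation}
\|T\|\leq4A\,(3+\log A).\label{norm}
\end{equation}
\end{lemma}

\textit{Proof}. The eigenvalues are integers, so $e^{i\theta T}$ has period
$2\pi.$ Therefore
\[
\log\|e^{i\theta T}\|\leq A\min(|\theta|,\pi),\quad\theta\in\mathbb{R}.
\]
Let $v$ be a unit vector and $\ell$ a linear functional of norm one, and let
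$F$ be either of the functions
\[
F(z)=\ell(e^{-zT}v),\qquad F(z)=e^{-dz}\,\ell(e^{zT}v).
\]
In both cases $F$ is a polynomial in $e^{-z}.$ It is thus bounded and
holomorphic on the closed right half-plane, and
$|F(i\theta)|\leq\|e^{\mp i\theta T}\|.$ For such a function $\log|F|$ is
dominated by the Poisson integral of its boundary values. So for $0<t\leq1,$
\begin{align*}
\log|F(t)|&\leq\frac{A}{\pi}\int_{-\infty}^{\infty}
\frac{t}{t^{2}+\theta^{2}}\min(|\theta|,\pi)\,d\theta\\
&=A\left[\frac{t}{\pi}\log\left(1+\frac{\pi^{2}}{t^{2}}\right)
+2\arctan\frac{t}{\pi}\right]\\
&\leq\frac{At}{\pi}\left[\log(1+\pi^{2})+2+2\log\frac{1}{t}\right]
\leq At\left(\frac{3}{2}+\log\frac{1}{t}\right).
\end{align*}
Taking the supremum over $v$ and $\ell,$ and using $dt\leq At/2$ for the
second choice of $F,$ we obtain (\ref{realtime}).

Now suppose $z=s+i\theta$ has modulus $t\leq1.$ The right side of
(\ref{realtime}) increases with $t$ on $(0,1],$ and
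$e^{zT}=e^{sT}e^{i\theta T}.$ Thus
\[
\|e^{zT}\|\leq\exp\left\{At\left(3+\log\frac{1}{t}\right)\right\}.
\]
By Cauchy's formula,
\[
\|T\|=\left\|\frac{1}{2\pi i}\int_{|z|=t}e^{zT}\,\frac{dz}{z^{2}}\right\|
\leq\frac{1}{t}\exp\left\{At\left(3+\log\frac{1}{t}\right)\right\}.
\]
Let $L=3+\log A$ and choose $t=1/(AL).$ The quantity in braces is then
$1+(\log L)/L,$ which is at most $1+1/e.$ Since $e^{1+1/e}<4,$ this proves
(\ref{norm}). $\square$

\textit{Proof of Theorem \ref{main.thm}}. Let $T$ be the restriction of
$\Delta$ to $\mathcal{P}_{d},$ equipped with the $L^{p}$ norm. By Theorem
\ref{group.thm}, Lemma \ref{op.lem} applies with $A=pd.$ Then (\ref{norm}) is
(\ref{main}). To get (\ref{heat}), write $f=e^{t\Delta}(e^{-t\Delta}f)$ and
use (\ref{realtime}). $\square$

\textit{Proof of Theorem \ref{grad.thm}}. Lust-Piquard \cite{LP} proved that
for $2\leq p<\infty$ there is a constant $R_{p},$ independent of $n,$ such
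that
\[
\|\,|\nabla f|\,\|_{p}\leq R_{p}\,\|\Delta^{1/2}f\|_{p}
\]
for all functions $f$ on $\{-1,1\}^{n}.$ So it suffices to bound
$\Delta^{1/2}f.$

Let $K=4pd\,(3+\log pd).$ The operator
$e^{-t\Delta}=\prod_{j}(e^{-t}I+(1-e^{-t})E_{j})$ is a contraction on $L^{p}$
for $t\geq0,$ and $f-e^{-t\Delta}f=\int_{0}^{t}e^{-s\Delta}\Delta f\,ds.$ By
(\ref{main}), then,
\[
\|f-e^{-t\Delta}f\|_{p}\leq\min(Kt,2)\,\|f\|_{p}.
\]
We insert this into the formula
\[
\Delta^{1/2}f=\frac{1}{2\sqrt{\pi}}\int_{0}^{\infty}
(f-e^{-t\Delta}f)\,t^{-3/2}\,dt,
\]
which may be checked on each eigenspace, and split the integral at $t=2/K.$
The result is $\|\Delta^{1/2}f\|_{p}\leq2\sqrt{2K/\pi}\,\|f\|_{p}.$ $\square$

\subsection{Bounds for other values of $p$}

\textit{Proof of Theorem \ref{real.thm}}. Let $2k$ be an even integer nearest
to $p.$ Then $1\leq k<p$ and $|p-2k|/p\leq1/3,$ so that $\kappa\geq8/9$ in
(\ref{kappa}). With $r=p/k$ we have
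\[
\frac{|r-2|}{r}=\frac{|p-2k|}{p},
\]
which says that $a(r)=b(p).$ Applying Theorem \ref{ei.thm} in $L^{r}$ to the
real and imaginary parts of $h\in\mathcal{P}_{kd}$ gives
\[
\|\Delta h\|_{r}\leq20\,(kd)^{b(p)}\|h\|_{r}\leq20\,(pd)^{b(p)}\|h\|_{r}.
\]
By Lemma \ref{growth.lem}, the restriction of $\Delta$ to $\mathcal{P}_{d},$
with the $L^{p}$ norm, satisfies the hypotheses of Lemma \ref{op.lem} with
$A=45\,(pd)^{b(p)}.$ Since $b(p)\leq2$ and $pd\geq2,$ the quantity $3+\log A$
is at most an absolute constant times $\log pd.$ The theorem now follows from
(\ref{norm}). $\square$

\section{Background on the two steps of the proof}

This section describes how the argument is related to its Gaussian
counterpart and to the theory of hermitian operators. It also locates the
source of the logarithm.

\subsection{Sign changes and the chain rule}

In Gaussian space the analog of $\Delta$ is the Ornstein--Uhlenbeck operator
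$N.$ For a real polynomial $f,$ integration by parts and the chain rule give
\[
\mathbb{E}\left[f^{3}\,Nf\right]=3\,\mathbb{E}\left[f^{2}|\nabla f|^{2}\right]
=\frac{3}{4}\,\mathbb{E}\left|\nabla(f^{2})\right|^{2}.
\]
The last expression is controlled by the $L^{2}$ theory, applied to $f^{2}.$
For two real numbers $z$ and $w,$ the corresponding identity is
\[
(z-w)(z^{3}-w^{3})=\frac{3}{4}(z^{2}-w^{2})^{2}+\frac{1}{4}(z-w)^{4}.
\]
The extra term disappears in a diffusion limit, but on the cube it may be the
only term present. If $f$ takes the values $\pm1,$ for instance, then $f^{2}$
is constant and tells us nothing about $\Delta f.$ Thus no inequality like
(\ref{two}) can hold for the real part of $D_{4}.$ It does hold for the
imaginary part, which vanishes whenever $z/w$ is real. This is the reason for
working with complex-valued functions and with imaginary time, even if one is
interested only in real $f.$

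\subsection{Hermitian operators and the logarithm}

An operator $T$ on a complex Banach space is called \textit{hermitian} if
$\|e^{i\theta T}\|=1$ for all real $\theta.$ The norm of a hermitian operator
equals its spectral radius \cite{S}; this is an operator form of Bernstein's
inequality for functions of exponential type. Theorem \ref{group.thm} says
that on $\mathcal{P}_{d}$ the Laplacian fails to be hermitian in $L^{p}$ by an
amount comparable to its spectral radius. Lemma \ref{op.lem} says that such a
failure costs at most a logarithm.

Under the hypotheses of Lemma \ref{op.lem} alone, this cost cannot be avoided.
Consider the polynomials $P(w)$ of degree at most $d$ in one variable, with
the norm
\[
\|P\|=\sup_{\theta\in\mathbb{R}}|P(e^{i\theta})|\,e^{-2d|\theta|},
\]
and let $T=w\,\partial/\partial w.$ Then
$e^{i\theta T}P(w)=P(e^{i\theta}w),$ so the hypotheses hold with $A=2d.$ Take
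\[
P(w)=\prod_{j=1}^{d}\left(1+\frac{d}{j}(w-1)\right).
\]
For $\lambda\geq1$ we have
$|1+\lambda(e^{i\theta}-1)|^{2}
=1+\lambda(\lambda-1)|e^{i\theta}-1|^{2}\leq1+\lambda^{2}\theta^{2}.$ Hence
\[
|P(e^{i\theta})|^{2}\leq\prod_{j=1}^{\infty}
\left(1+\frac{d^{2}\theta^{2}}{j^{2}}\right)
=\frac{\sinh(\pi d\theta)}{\pi d\theta}\leq e^{\pi d|\theta|}.
\]
It follows that $\|P\|=1,$ whereas
\[
\|TP\|\geq P^{\prime}(1)=d\sum_{j=1}^{d}\frac{1}{j}\geq d\log d.
\]
This example does not come from the cube, and it does not show that the
logarithm in (\ref{main}) is needed. It shows only that removing it requires
more information about $\Delta$ than its spectrum and the growth of
$e^{i\theta\Delta}.$

\begin{thebibliography}{CCLZ}

\bibitem[CCLZ]{CCLZ}F. Chen, S. Chewi, J. Lu, and M. S. Zhang, Sharp Gaussian
divergence and Bernstein--Markov inequalities, preprint (2026),
arXiv:2609.32851.

\bibitem[C]{C}B. Cortooms, Almost linear heat smoothing on the Hamming cube
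for exponents at least two, preprint (2026).

\bibitem[DDF]{DDF}K. Domelevo, P. Durcik, V. Fragkiadaki, O. Klein, D.
Oliveira e Silva, L. Slav\'{\i}kov\'{a}, and B. Wr\'{o}bel, Dimension-free
estimates for low degree functions on the Hamming cube, \textit{Studia Math.}
\textbf{280} (2025), 161--173.

\bibitem[EI1]{EI1}A. Eskenazis and P. Ivanisvili, Polynomial inequalities on
the Hamming cube, \textit{Probab. Theory Related Fields} \textbf{178} (2020),
235--287.

\bibitem[EI2]{EI2}A. Eskenazis and P. Ivanisvili, Dimension independent
Bernstein--Markov inequalities in Gauss space, \textit{J. Approx. Theory}
\textbf{253} (2020), 105377.

\bibitem[HI]{HI}S. Heilman and P. Ivanisvili, A counterexample to
Mendel--Naor heat smoothing for $1<p<2,$ preprint (2026), arXiv:2612.36345.

\bibitem[IN]{IN}P. Ivanisvili and F. Nazarov, On Weissler's conjecture on the
Hamming cube I, \textit{Int. Math. Res. Not.} (2022), no. 9, 6991--7020.

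\bibitem[K]{K}E. Kosov, Dimension-free Markov--Bernstein inequalities for
product measures, preprint (2026), arXiv:2606.13575.

\bibitem[LP]{LP}F. Lust-Piquard, Riesz transforms associated with the number
operator on the Walsh system and the fermions, \textit{J. Funct. Anal.}
\textbf{155} (1998), 263--285.

\bibitem[MN]{MN}M. Mendel and A. Naor, Nonlinear spectral calculus and
super-expanders, \textit{Publ. Math. Inst. Hautes \'{E}tudes Sci.}
\textbf{119} (2014), 1--95.

\bibitem[S]{S}A. M. Sinclair, The norm of a hermitian element in a Banach
algebra, \textit{Proc. Amer. Math. Soc.} \textbf{28} (1971), 446--450.

\bibitem[V]{V}N. Th. Varopoulos, Hardy--Littlewood theory for semigroups,
\textit{J. Funct. Anal.} \textbf{63} (1985), 240--260.

\end{thebibliography}

\end{document}
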